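\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Invariant densities via primitives]{A short proof of the invariant density formula for random dynamical systems of beta-transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study i.i.d.\ compositions of the maps $x\mapsto\be x$ (mod $1$), $\be>0$, when $1/\be$ has mean less than $1$. Suzuki proved that there is a unique absolutely continuous stationary measure and expressed its density as a series along the random orbit of $1$. We give a short self-contained proof of this theorem. On primitives of functions of mean zero, the averaged dynamics is a strict contraction in the supremum norm. The series is invariant because its terms shift by one place, and uniqueness holds because the contraction has no non-zero fixed point. As a supplement, we extend Suzuki's two formulas for non-i.i.d.\ systems to all invertible ergodic noise with $\operatorname{ess\,inf}\be>1$.
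\end{abstract}

\maketitle

\section{Introduction}

Invariant densities of expanding interval maps are usually obtained from compactness properties of the Perron-Frobenius operator on functions of bounded variation. This method, due to Lasota and Yorke \cite{La-Yo}, also applies to random compositions (see \cite{Pe}, \cite{Bu} and \cite{In}). It does not identify the density, and it leaves uniqueness to a separate argument.

For piecewise linear maps more can be said. The density of R\'enyi's invariant measure \cite{Re} for a beta-transformation was computed by Gel'fond \cite{Ge} and Parry \cite{Pa}, and wider classes were treated by Halfin \cite{Ha}, Kopf \cite{Ko} and G\'ora \cite{Go}. On the random side, formulas for combinations of the greedy and lazy maps are found in \cite{Da-de}, \cite{Ke} and \cite{Su1}, and Kalle and Maggioni \cite{Ka-Ma} dealt with countable families of piecewise linear maps.

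Suzuki \cite[Theorem 3.1]{Su2} determined the unique invariant density for every i.i.d.\ system of beta-transformations with $\E[1/\be]<1$. Here the slopes may be unbounded, may be smaller than $1$ and may take uncountably many values. To verify the formula, he applies the Perron-Frobenius operator to it and evaluates the resulting series of digits by the random expansion of $1$, whose convergence he derives from Birkhoff's theorem. To prove uniqueness, he combines Inoue's quasi-compactness and spectral decomposition theorems \cite{In}, a covering argument for intervals, and Morita's theorem that absolutely continuous invariant measures of the skew product are products \cite{Mo}. Recently Cui and Lepp\"anen \cite[Proposition 5.3]{Cu-Le} obtained uniqueness of the stationary density for a class of random convex maps from a coupling argument. For beta-transformations their hypotheses require the slopes to be bounded and at least $1$.

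The purpose of this paper is to prove Suzuki's theorem, including uniqueness, from one change of variables (Theorem \ref{main}). If $f$ has period $1$ and mean zero, then its primitive $F(a)=\int_0^af$ is periodic too, and the primitive of $f(\be x)$ is $F(\be x)/\be$. No digit appears in this identity, and the factor $1/\be$ makes the averaged dynamics a contraction. The first fact gives invariance and the second gives uniqueness. None of the tools listed in the previous paragraph is needed.

The ingredients have the following antecedents. Our key identity (Lemma \ref{key}) is dual to the formula for the image of an indicator function in \cite[Lemma 2.3]{Su2}, taken modulo constants. That differentiation relates composition operators with different weights is familiar from kneading theory (see \cite{Ba-Ru}), and eigenfunctionals of a single beta-transformation are studied through their values on indicator functions of intervals in \cite{Su3}. The passage from fixed functions of the averaged dynamics to invariant sets of the skew product goes back to Kakutani \cite{Ka}; we include the argument. What we add is the observation that, for test functions of mean zero, this one identity yields the whole theorem.

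Suzuki also gave formulas for non-i.i.d.\ systems in two cases: when $\operatorname{ess\,inf}\be>2$, and when $\be$ stays close to a non-simple number \cite[Theorems 5.1 and 5.6]{Su2}. With one further lemma we prove both at once, assuming only $\operatorname{ess\,inf}\be>1$ (Theorem \ref{quenched}).

Section 2 contains the notation and two elementary lemmas. Section 3 proves the main theorem. Section 4, on which the earlier sections do not depend, treats the non-i.i.d.\ case.

\section{Preliminaries}

\subsection{The random system}
For $\alpha>0$ and $x\in[0,1]$ let $T_\alpha(x)$ be the fractional part of $\alpha x$. Let $\theta$ be a measure preserving map of a probability space $(\Om,\cF,\mP)$, let $\E$ denote integration with respect to $\mP$, and let $\om\mapsto\be_\om\in(0,\infty)$ be measurable. As in \cite{Su2} we write
\[
\tau_\om=T_{\be_\om},\qquad
\tau_\om^n=\tau_{\theta^{n-1}\om}\circ\dots\circ\tau_\om,\qquad
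\be_\om^{(n)}=\be_\om\be_{\theta\om}\cdots\be_{\theta^{n-1}\om},
\]
with $\tau_\om^0=\mathrm{id}$ and $\be_\om^{(0)}=1$. The skew product is $R(\om,x)=(\theta\om,\tau_\om(x))$. We denote Lebesgue measure on the Borel sets of $[0,1]$ by $l$, and put $m=\mP\times l$ on the product $\sigma$-algebra.

Preimages of $l$-null sets under $\tau_\om$ are $l$-null. The Perron-Frobenius operator $\cL_\om$ on $L^1(l)$ is characterized by
\[
\int f\cdot\cL_\om g\,dl=\int (f\circ\tau_\om)\,g\,dl
\]
for all bounded Borel functions $f$. We use it only to state the results.

\subsection{Two lemmas}
For a bounded Borel function $f$ on $[0,1]$, let $Jf(a)=\int_0^af\,dl$ be its primitive.

\begin{lemma}\label{key}
If $\int f\,dl=0$, then $J(f\circ T_\alpha)=\alpha^{-1}(Jf)\circ T_\alpha$ for every $\alpha>0$.
\end{lemma}

\begin{proof}
Extend $f|_{[0,1)}$ to the real line with period $1$. The integral over each full period vanishes, so
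\[
\int_0^af(\alpha x)\,dx=\frac1\alpha\int_0^{\alpha a}f(y)\,dy=\frac1\alpha\int_0^{T_\alpha(a)}f(y)\,dy.\qedhere
\]
\end{proof}

The second lemma and its proof are standard (see the proof of \cite[Theorem 6.10]{Wa}).

\begin{lemma}\label{standard}
Let $\mu$ and $\nu$ be $R$-invariant probability measures. If $\mu$ is ergodic and $\nu\ll\mu$, then $\nu=\mu$.
\end{lemma}

\begin{proof}
Let $\rho=d\nu/d\mu$ and $B=\{\rho<1\}$. By invariance, $B\setminus R^{-1}B$ and $R^{-1}B\setminus B$ have the same $\mu$-measure and the same $\nu$-measure. As $\rho<1$ on the first set and $\rho\geq1$ on the second, both are $\mu$-null. Thus $\mu(B)\in\{0,1\}$, and $\int\rho\,d\mu=1$ forces $\mu(B)=0$ and $\rho=1$ a.e.
\end{proof}

\section{The invariant density in the i.i.d.\ case}

In this section $(\Om,\cF,\mP)=(\hat\Om,\hat\cF,\hat\mP)^{\mathbb N}$ for an arbitrary probability space $(\hat\Om,\hat\cF,\hat\mP)$, the map $\theta$ is the left shift on sequences $\om=(\om_1,\om_2,\dots)$, and $\be_\om$ depends only on $\om_1$. Put $\cL g=\E[\cL_\om g]$. Since $\theta\om$ is independent of $\om_1$, a probability density $h$ satisfies $\cL h=h$ exactly when $\mP\times hl$ is $R$-invariant. The measure $hl$ is then called stationary.

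\begin{theorem}[Suzuki]\label{main}
Suppose that $q=\E[1/\be_\om]<1$, and let
\[
\phi(x)=\sum_{n=0}^\infty\E\Biggl[\frac{\1_{[0,\tau_\om^n(1)]}(x)}{\be_\om^{(n)}}\Biggr],\qquad h=\frac{\phi}{\|\phi\|_1}.
\]

(1) The function $\phi$ is of bounded variation, $1\leq\phi\leq(1-q)^{-1}$, and $\cL\phi=\phi$.

(2) The measure $\mu=\mP\times hl$ is ergodic, and it is the only $R$-invariant probability measure absolutely continuous with respect to $m$. In particular, $hl$ is the only absolutely continuous stationary probability measure.
\end{theorem}

\begin{proof}
For bounded Borel functions $f$ define
\[
Kf(x)=\E\bigl[f(\tau_\om(x))\bigr],\qquad Qf(x)=\E\bigl[f(\tau_\om(x))/\be_\om\bigr].
\]
Then $\sup|Qf|\leq q\sup|f|$, and $Q^nf(x)=\E[f(\tau_\om^n(x))/\be_\om^{(n)}]$ by independence. Averaging Lemma \ref{key} gives
\begin{equation}\label{intertwine}
JKf=QJf\qquad\text{whenever }\int f\,dl=0.
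\end{equation}

(1) The $n$-th term of $\phi$ is non-increasing with values in $[0,q^n]$, and the term with $n=0$ is $1$. So $\phi$ is monotone and satisfies the stated bounds; in particular it has bounded variation. By Fubini's theorem,
\[
\int f\phi\,dl=\sum_{n=0}^\infty(Q^nJf)(1)
\]
for every bounded Borel function $f$. If $Jf(1)=\int f\,dl=0$, then \eqref{intertwine} yields
\[
\int(Kf)\phi\,dl=\sum_{n=0}^\infty(Q^{n+1}Jf)(1)=\int f\phi\,dl.
\]
The two integrals also agree for constant $f$, and hence for all $f$. This says that $\cL\phi=\phi$.

(2) Let $A$ be measurable with $R^{-1}A=A$, and put $f(x)=\E[\1_A(\om,x)]-m(A)$, so that $\int f\,dl=0$. Integrating $\1_A(\om,x)=\1_A(\theta^n\om,\tau_\om^n(x))$ over $\om_{n+1},\om_{n+2},\dots$ gives, for every $x$,
\begin{equation}\label{conditional}
\E[\1_A(\om,x)\mid\om_1,\dots,\om_n]=m(A)+f(\tau_\om^n(x)).
\end{equation}
Taking expectations with $n=1$, we get $f=Kf$. Then $Jf=QJf$ by \eqref{intertwine}, and so $Jf=0$ because $q<1$. Thus $f=0$ a.e., and the last term of \eqref{conditional} vanishes $m$-a.e.

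It follows that $m(A\cap B)=m(A)m(B)$ for every measurable set $B$ that depends only on $x$ and finitely many $\om_i$. Such sets form a generating algebra, so the equality holds for $B=A$ as well. Hence $m(A)\in\{0,1\}$ and $\mu$ is ergodic. Since $\phi\geq1$, the measures $\mu$ and $m$ are equivalent, and Lemma \ref{standard} gives uniqueness.
\end{proof}

\begin{remark}
The linear response theorem \cite[Theorem 4.2]{Su2} follows directly from the formula. Let the slopes $\be_1$ and $\be_0$ have probabilities $p$ and $1-p$. As noted there, the $n$-th term of $\phi$ is a polynomial in $p$ whose $BV$ norm ($L^1$ norm plus variation) is at most $2r(p)^n$, where $r(p)=|p|/\be_1+|1-p|/\be_0$. By Weierstrass's theorem, the sum is a holomorphic $BV$-valued function on $\{p\in\mathbb C: r(p)<1\}$ and can be differentiated term by term. The same then holds for $\int\phi\,dl$, and the quotient rule gives the derivative of $h$.
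\end{remark}

\section{Random densities in the non-i.i.d.\ case}

We now let $\theta$ be any invertible ergodic measure preserving map, and assume that $\gamma=\operatorname{ess\,inf}\be_\om>1$. After discarding an invariant null set, $\be_\om\geq\gamma$ everywhere. Put $s_n(\om)=\tau_\om^n(1)/\be_\om^{(n)}$. Since $T_\alpha(x)\leq\alpha x$, and $T_\alpha(1)\leq\alpha/2$ for $\alpha\geq1$, we have
\begin{equation}\label{tails}
s_0=1,\qquad \tfrac12\geq s_1\geq s_2\geq\dots\geq0,\qquad s_n\leq\gamma^{-n}.
\end{equation}
Following \cite{Su2}, we define bounded operators on $(L^1(\mP),\|\cdot\|)$ by
\[
Ug=g\circ\theta^{-1},\qquad Sg=\sum_{n=1}^\infty U^n(s_ng).
\]

\begin{theorem}\label{quenched}
The operator $I+S$ is invertible. With $c=(I+S)^{-1}1$, the functions
\[
\vp_\om=\sum_{n=0}^\infty\frac{c(\theta^{-n}\om)}{\be^{(n)}_{\theta^{-n}\om}}\,\1_{[0,\tau^n_{\theta^{-n}\om}(1)]}
\]
are positive probability densities satisfying $\cL_\om\vp_\om=\vp_{\theta\om}$ for $\mP$-a.e.\ $\om$. Moreover, $\vp(\om,x)=\vp_\om(x)$ is the density of the only $R$-invariant probability measure absolutely continuous with respect to $m$.
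\end{theorem}

If $\gamma>2$, then $\|S\|\leq(\gamma-1)^{-1}<1$ and $c=\sum_{n\geq0}(-S)^n1$, which is the series in \cite[Theorem 5.1]{Su2}. The hypothesis of \cite[Theorem 5.6]{Su2} implies $\gamma>1$, so that result is also included.

We begin with the invertibility. The proof combines the factorization in \cite[Lemma 5.2]{Su2} with two classical devices, Doeblin's minorization and the method of continuity.

\begin{lemma}\label{invertible}
The operator $I+S$ is invertible on $L^1(\mP)$, and $c=(I+S)^{-1}1$ satisfies $0<c\leq1$ a.e.
\end{lemma}

\begin{proof}
For operators we write $X\geq Y$ if $X-Y$ preserves non-negative functions. Let $Mg=\sum_{n\geq1}U^n((s_{n-1}-s_n)g)$. By \eqref{tails}, $M$ preserves integrals and $M\geq U/2$. Collecting powers of $U$ shows that
\begin{equation}\label{factor}
I-M=(I-U)(I+S).
\end{equation}
Choose $N\geq1$ with $\sum_{n>N}\gamma^{-n}\leq1/2$, and put $\ep=4^{-N}$. Let $S_N$ be the sum of the first $N$ terms of $S$, so that $\|S-S_N\|\leq1/2$. The operator $W=(I+M)/2$ preserves integrals and satisfies $W\geq(I+U)/4$. Therefore $\|W\|\leq1$ and
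\[
W^N\geq\ep(I+U)^N\geq\ep(I+S_N)\geq\ep I.
\]
Thus $W^N-\ep(I+S_N)$ lies between $0$ and $W^N-\ep I$, and so its norm is at most $1-\ep$.

Let $g\in L^1(\mP)$ and $u=(I+S)g$. By \eqref{factor} we have $\|g-Wg\|\leq\|u\|$. Hence
\begin{align*}
\|g\|\leq N\|u\|+\|W^Ng\|
&\leq N\|u\|+\ep\|(I+S_N)g\|+(1-\ep)\|g\|\\
&\leq(N+\ep)\|u\|+(1-\ep/2)\|g\|.
\end{align*}
That is, $\|g\|\leq C\|(I+S)g\|$ with $C=2(N+\ep)/\ep$.

This estimate used only \eqref{tails}, which still holds when the $s_n$ with $n\geq1$ are multiplied by $t\in[0,1]$. So whenever $I+tS$ is invertible, its inverse has norm at most $C$, and then $I+t'S$ is invertible for $|t'-t|\,C\|S\|<1$. Starting from $t=0$, we reach $t=1$ in finitely many steps.

Finally, \eqref{factor} gives $Mc=c$. The positive part of $c$ therefore satisfies $c^+\leq Mc^+$, and since the integrals agree, $c^+=Mc^+\geq Uc^+/2$. By ergodicity $\{c>0\}$ has measure $0$ or $1$. The equation $c+Sc=1$ rules out measure $0$, and then shows that $c\leq1$.
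\end{proof}

\begin{proof}[Proof of Theorem \ref{quenched}]
By Lemma \ref{invertible}, for a.e.\ $\om$ the series for $\vp_\om$ converges uniformly, $\vp_\om\geq c(\om)>0$, and $\int\vp_\om\,dl=((I+S)c)(\om)=1$. If $f$ is a bounded Borel function with $Jf(1)=0$, Lemma \ref{key} gives
\[
\int(f\circ\tau_\om)\vp_\om\,dl
=\sum_{n=0}^\infty\frac{c(\theta^{-n}\om)}{\be^{(n+1)}_{\theta^{-n}\om}}\,Jf\bigl(\tau^{n+1}_{\theta^{-n}\om}(1)\bigr)
=\int f\vp_{\theta\om}\,dl.
\]
The two integrals also agree for constant $f$. Hence $\cL_\om\vp_\om=\vp_{\theta\om}$, and $\vp m$ is an $R$-invariant probability measure equivalent to $m$. By Lemma \ref{standard}, it remains to show that it is ergodic.

Let $A$ be measurable with $R^{-1}A=A$, and put
\[
p(\om)=\int\1_A(\om,x)\,dl(x),\qquad f_\om=\1_A(\om,\cdot)-p(\om),\qquad v=p\circ\theta-p.
\]
Then $f_\om$ has mean zero and $f_\om=v(\om)+f_{\theta\om}\circ\tau_\om$. Applying Lemma \ref{key} and iterating, with $|Jf_\om|\leq1$ and $\be_\om^{(n)}\geq\gamma^n$, we obtain
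\[
Jf_\om(a)=a\,v(\om)+\frac{Jf_{\theta\om}(\tau_\om(a))}{\be_\om}
=\sum_{n=0}^\infty\frac{\tau_\om^n(a)}{\be_\om^{(n)}}\,v(\theta^n\om).
\]
At $a=1$ this reads $0=(I+S)^*v$ in $L^\infty(\mP)$, so $v=0$ a.e.\ by Lemma \ref{invertible}. The same formula then gives $Jf_\om=0$ for a.e.\ $\om$, that is, $\1_A(\om,x)=p(\om)$ for $m$-a.e.\ $(\om,x)$. Since $v=0$ and $\theta$ is ergodic, $p$ is a.e.\ constant. Hence $m(A)\in\{0,1\}$.
\end{proof}

\end{document}
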